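\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[left=1.26in,right=1.26in,top=1.5in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\Lambda}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vl}{V_\mathrm{loc}}
\newcommand{\ulim}{\varlimsup}
\newcommand{\llim}{\varliminf}

\title[Equilibrium states via a product rule]{Equilibrium states via a product rule for partition sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a H\"older continuous potential on a transitive locally maximal hyperbolic set, Climenhaga, Pesin, and Zelerowicz built a dynamical analogue of Hausdorff measure on each local unstable leaf. They proved that its averaged pushforwards converge to the unique equilibrium state, that this state is ergodic and Gibbs, and that its unstable conditional measures are uniformly comparable to the leaf measures. We give a short, self-contained proof of the whole theorem. We treat the partition sum as a function of a set and deduce every conclusion from an approximate product rule for this function. The proof does not need the scaling law of the leaf measures, an analysis of conditional measures along a weak* limit, the Hopf argument, or Bowen's criterion for uniqueness.
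\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic systems and equilibrium states}
A diffeomorphism $f$ typically preserves a great many probability measures on a hyperbolic set $\L$. One way to choose among them is to fix a \emph{potential} $\ph\colon\L\to\RR$ and maximize $h_\mu(f)+\int\ph\,d\mu$, where $h_\mu(f)$ is the entropy. The maximizers are the \emph{equilibrium states} of $\ph$. By the work of Sinai, Ruelle, and Bowen, there is exactly one of them when $\L$ is transitive and locally maximal and $\ph$ is H\"older continuous \cite{Bow75,Bow08,Rue}.

The best known example is the SRB measure of an attractor, which can be obtained by pushing forward the volume of a piece of unstable manifold and averaging. Climenhaga, Pesin, and Zelerowicz \cite{CPZ19} showed that the same procedure works for every H\"older potential, provided leaf volume is replaced by a \emph{reference measure} $m_x$. This measure is defined like Hausdorff measure, with Bowen balls in place of metric balls. Our purpose is to give a simpler proof of their theorem, which is stated in full in \S\ref{sec:main}.

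\subsection{Two approaches to the geometric construction}
The proof in \cite{CPZ19} is modelled on the SRB case and has the following stages.
\begin{enumerate}[label=(\alph*)]
\item Counting estimates on leaves show that $m_x$ is positive and finite.
\item The behavior of $m_x$ under $f$ and under stable holonomy is determined.
\item The pushforwards are decomposed into standard pairs. Refining partitions and an estimate of boundary effects then give the conditional measures of a limit measure.
\item The Hopf argument gives ergodicity.
\item Full support, and then the Gibbs property, are deduced from (c).
\item Uniqueness is obtained from a lemma of Bowen \cite[Lemma 8]{Bow75}.
\end{enumerate}
The details, in a partially hyperbolic setting that we do not treat, fill \S\S6--8 and the appendix of \cite{CPZ20}.

We work instead with the partition sum $Z_n(A)$ of an \emph{arbitrary} set $A\subset\L$. It is not a measure, but it can be evaluated equally well on subsets of leaves, on their images, and on open sets, so that nothing has to be transported from one leaf to another. The method can be summarized as follows.

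\begin{framed}\noindent
\emph{Up to uniform constants, $Z_n(A)Z_k(B)$ is the partition sum of the orbits that follow $A$ for $n$ steps and then follow $B$ for $k$ steps. On compact sets, both the reference measures and the equilibrium state are comparable to limits of partition sums. Each part of the theorem comes from a choice of $A$ and $B$.}
\end{framed}

Taking $A=B=\L$, and then $A$ a point, gives the counting estimates. A leaf and a Bowen ball give the Gibbs property of every limit measure, with no reference to its conditional measures. Two sets with different Birkhoff averages give ergodicity. The choice $A=B=\L$ for a perturbed potential gives uniqueness. The two sides of a rectangle give the conditional measures, which now come last and play no role in the rest of the proof.

\subsection{Earlier work}
Dimension-like definitions of entropy and pressure are due to Bowen \cite{Bow73} and to Pesin and Pitskel' \cite{PP84}. Hamenst\"adt \cite{Ham89} and Hasselblatt \cite{Has89} described the leaf measures of the measure of maximal entropy as Hausdorff measures. For general potentials, leaf measures and product structure were obtained with Markov partitions by Haydn \cite{Hay94} and Leplaideur \cite{Lep00}.

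Several later papers revisit the construction of \cite{CPZ19}. Climenhaga \cite{Cli20} treats flows and gives a two-sided version, taking the counting estimates and the uniqueness of the equilibrium state as known. Climenhaga and Day \cite{CD23} treat shift spaces. Parmenter and Pollicott \cite{PaPo24} start from a leaf measure with a Gibbs property for one potential and produce equilibrium states for another; their convergence statement relies on the classical uniqueness theorem. We assume none of these results.

We do borrow ideas. Obtaining uniform counting bounds, the Gibbs property, and ergodicity by concatenating orbit segments is the method of Bowen \cite{Bow75}. Our only use of transitivity, Lemma \ref{lem:connect}, is a weak form of his specification property, with two segments and a variable gap. The same geometric fact underlies the counting estimates in \cite{CPZ19,CPZ20}, where one also finds the passage from covers of mixed orders to a single order that we use in Proposition \ref{prop:leaf}. The total mass of a leaf is bounded by limits of partition sums in \cite{CD23}. Climenhaga \cite{Cli23} showed that the Gibbs property implies local product structure, and \S\ref{sec:cond} is a version of that implication. Concatenating segments with different statistics also appears in \cite{Cli15}. Finally, the link between uniqueness and differentiability of the pressure is classical \cite{Rue,Wal92}, and an asymptotic counterpart of \eqref{eqn:perturb} appears in \cite{PaPo24}. Our contribution is to state the product rule for arbitrary sets, and to use it in place of stages (b)--(f).

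\subsection{Plan of the paper}
We illustrate the method in \S\ref{sec:example}. In \S\ref{sec:background} we list the textbook facts that we use, and in \S\ref{sec:main} we define the reference measures and state the theorem. The complete proof is in \S\ref{sec:proofs}.

\section{A motivating example}\label{sec:example}

Identify Smale's horseshoe with the shift on $\{0,1\}^{\mathbb Z}$, and let $\ph(\omega)=\log p_{\omega_0}$, where $p_0,p_1>0$ and $p_0+p_1=1$. Bowen balls of order $n$ correspond to cylinders that fix $\omega_0,\dots,\omega_{n-1}$, and $Z_n(A)$ is the sum of $p_{\omega_0}\cdots p_{\omega_{n-1}}$ over the cylinders that meet $A$. If $A$ and $B$ are unions of cylinders of orders $n$ and $k$, then
\[
Z_{n+k}(A\cap f^{-n}B)=Z_n(A)Z_k(B).
\]
If $A$ is a compact set of sequences with a common past, then $Z_n(A)$ decreases to the one-sided Bernoulli measure of $A$. Changing the past has no effect on $Z_n(A)$, so the limit is invariant under holonomy. If $K$ is any compact set, then $Z_{2n}(f^{-n}K)$ decreases to the two-sided Bernoulli measure of $K$. We will see that these statements survive in general, up to multiplicative constants and a bounded gap between the two orbit segments.

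\section{Hyperbolic sets and equilibrium states}\label{sec:background}

\subsection{Hyperbolic sets}
Let $\L$ be a locally maximal hyperbolic set for a $C^{1+\alpha}$ diffeomorphism $f$ of a Riemannian manifold. It is \emph{topologically transitive} if for all nonempty relatively open $U,V\subset\L$ there is $n\in\NN$ with $U\cap f^{-n}V\ne\emptyset$. From now on all points and sets lie in $\L$. For $n\ge1$ and $\delta>0$ put
\[
d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky),\qquad B_n(x,\delta)=\{y:d_n(x,y)<\delta\},
\]
and define the compact sets
\begin{align*}
W^s(x,\delta)&=\{y:d(f^kx,f^ky)\le\delta\text{ for all }k\ge0\},\\
W^u(x,\delta)&=\{y:d(f^kx,f^ky)\le\delta\text{ for all }k\le0\},\\
W^u_n(x,\delta)&=\{y:d(f^kx,f^ky)\le\delta\text{ for all }k\le n\}=f^{-n}W^u(f^nx,\delta).
\end{align*}
When $x$ is replaced by a set $A$, as in $B_n(A,\delta)$, we mean the union over $x\in A$.

Let $\Vl^s(x)$ and $\Vl^u(x)$ be the local stable and unstable manifolds of size $\tau$; as in \cite{CPZ19}, $\tau$ is fixed and sufficiently small. Write $[x,y]$ for the point of $\Vl^s(x)\cap\Vl^u(y)$, when there is one. A \emph{rectangle} is a closed set $R$ such that $[x,y]$ exists and belongs to $R$ whenever $x,y\in R$, and we put $V_R^{s,u}(x)=\Vl^{s,u}(x)\cap R$. We use the following standard facts; see \cite[\S6.4]{KH} or \cite[Chapters 3--4]{Bow08}.

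\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There are $\eps,C_0>0$ and $\lambda\in(0,1)$ such that if $n\ge0$ and $d(f^kx,f^ky)\le6\eps$ for all $|k|\le n$, then $d(x,y)\le C_0\lambda^n$.
\item\label{H2} For every $\delta>0$ there is $\eta>0$ such that $W^s(x,\delta)\cap W^u(y,\delta)\ne\emptyset$ whenever $d(x,y)<\eta$.
\item\label{H3} For sufficiently small $\tau\le\eps$ there is $\rho\in(0,\eps]$ such that
\[
W^{s,u}(x,\rho)\subset\Vl^{s,u}(x)\cap\L\subset W^{s,u}(x,\eps)\quad\text{for all }x.
\]
\item\label{H4} The sets $V_R^u(y)$, $y\in R$, partition the rectangle $R$. For $p\in R$, the sets $V_R^u(p)$ and $V_R^s(p)$ are compact, and $(a,b)\mapsto[a,b]$ is a homeomorphism from their product onto $R$ that takes $V_R^u(p)\times\{b\}$ onto $V_R^u(b)$.
\end{enumerate}

If $\mu$ is a Borel probability measure with $\mu(R)>0$, its \emph{conditional measures} $\mu_y^u$ are the probability measures on the sets $V_R^u(y)$, constant along these sets and unique up to a null set of $y$, such that $\mu(E)=\int_R\mu_y^u(E)\,d\mu(y)$ for all Borel $E\subset R$ \cite[\S5.3]{EW}.

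\subsection{Pressure}
A set $E$ is \emph{$(n,\delta)$-separated} if $d_n(x,y)\ge\delta$ for all distinct $x,y\in E$. For a continuous function $\ph$, write $S_n\ph=\sum_{k=0}^{n-1}\ph\circ f^k$. The \emph{topological pressure} is
\[
P(\ph)=\lim_{\delta\to0}\ulim_{n\to\infty}\frac1n\log\sup\Big\{\sum_{x\in E}e^{S_n\ph(x)}:E\text{ is $(n,\delta)$-separated}\Big\}.
\]
The variational principle \cite[Theorem 9.10]{Wal82} says that $P(\ph)$ is the supremum of $h_\nu(f)+\int\ph\,d\nu$ over all invariant Borel probability measures $\nu$. A measure $\mu$ has the \emph{Gibbs property} if for every small $\delta>0$ there is $Q(\delta)$ such that
\begin{equation}\label{eqn:gibbs}
Q(\delta)^{-1}\le\frac{\mu(B_n(y,\delta))}{e^{S_n\ph(y)-nP(\ph)}}\le Q(\delta)\quad\text{for all }y\in\L,\ n\ge1.
\end{equation}
Besides basic measure theory, we will also use Birkhoff's ergodic theorem and Fekete's lemma: if $c_{n+k}\le c_n+c_k$ for all $n,k\ge1$, then $\lim c_n/n=\inf c_n/n$.

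\section{Reference measures and the main result}\label{sec:main}

\begin{definition}[\cite{CPZ19}]
Fix $0<r<\tau/3$, and let $X_x=\Vl^u(x)\cap\L$. For $A\subset X_x$ put
\begin{equation}\label{eqn:m}
m_x(A)=\lim_{N\to\infty}\inf\sum_ie^{S_{n_i}\ph(x_i)-n_iP(\ph)},
\end{equation}
the infimum being over all finite or countable covers of $A$ by balls $B_{n_i}(x_i,r)$ with $x_i\in X_x$ and $n_i\ge N$.\footnote{This is the measure $m_x^{\mathcal C}$ of \cite{CPZ19}, where the balls are intersected with local unstable leaves. For large $N$ this makes no difference, by \eqref{eqn:shrink} and \ref{H3}.} For a general set $A\subset\L$ put $m_x(A)=m_x(A\cap X_x)$.
\end{definition}

The following is \cite[Theorem 4.11]{CPZ19}, together with the finiteness statement that is needed to formulate it.

\begin{theorem}\label{thm:main}
Let $\L$ be a topologically transitive locally maximal hyperbolic set for a $C^{1+\alpha}$ diffeomorphism $f$, and let $\ph\colon\L\to\RR$ be H\"older continuous. There is $Q>1$ such that each $m_x$ is a Borel measure with $Q^{-1}\le m_x(X_x)\le Q$, and the following hold.
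\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{main1} For every $x\in\L$, the measures
\begin{equation}\label{eqn:muN}
\mu_N=\frac1N\sum_{t=0}^{N-1}\frac{f_*^tm_x}{m_x(X_x)}
\end{equation}
converge in the weak* topology to a probability measure $\mu_\ph$ that does not depend on $x$.
\item\label{main2} The measure $\mu_\ph$ is ergodic, is positive on nonempty open subsets of $\L$, has the Gibbs property, and is the only equilibrium state of $\ph$.
\item\label{main3} If $R$ is any rectangle with $\mu_\ph(R)>0$, then for $\mu_\ph$-almost every $y\in R$ the conditional measure $\mu_y^u$ of $\mu_\ph$ is equivalent to $m_y|_{V_R^u(y)}$, and
\[
Q^{-1}\le\frac{d\mu_y^u}{dm_y}(z)\,m_y(R)\le Q\quad\text{for $\mu_y^u$-almost every }z\in V_R^u(y).
\]
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sec:proofs}

Adding a constant to $\ph$ does not affect the theorem, so we assume that $P(\ph)=0$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $f,\L,\ph$, the fixed scales $\eps,\tau,\rho,r$, and any parameters shown as subscripts. We write $a\asymp b$ if $a\lesssim b$ and $b\lesssim a$.

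\subsection{Partition sums obey a product rule}
Put $w_n(x)=e^{S_n\ph(x)}$ and $w_n(E)=\sum_{x\in E}w_n(x)$. For any $A\subset\L$ let
\[
Z_n(A)=\sup\{w_n(E):E\subset A\text{ is $(n,\eps)$-separated}\}.
\]
This set function is finite, monotone, and finitely subadditive. By an \emph{$(n,\delta)$-net} of $A$ we mean a maximal $(n,\delta)$-separated subset of $A$; the balls $B_n(x,\delta)$ centered at its points cover $A$.

\begin{lemma}\label{lem:ball}
For every H\"older function $\psi$ and every $\delta>0$ there are constants $Q_\psi$ and $M_\delta$ such that, for every $n$ and every set $U$ of $d_n$-diameter at most $6\eps$,
\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{ball1} $|S_n\psi(x)-S_n\psi(y)|\le Q_\psi$ for all $x,y\in U$;
\item\label{ball2} every $(n,\delta)$-separated subset of $U$ has at most $M_\delta$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{H1}, $d(f^kx,f^ky)\le C_0\lambda^{\min(k,n-1-k)}$ for $x,y\in U$ and $0\le k<n$. Summing two geometric series gives \ref{ball1}. For \ref{ball2}, choose $\ell$ with $C_0\lambda^\ell<\delta$, and partition $\L$ into $q$ sets of diameter less than $\delta$. If $x,y\in U$ visit the same sets at the first $\ell$ and the last $\ell$ times in $[0,n)$, then $d_n(x,y)<\delta$. Thus $M_\delta=q^{2\ell}$ works.
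\end{proof}

By the lemma, if $E$ is $(n,\delta)$-separated and is covered by the balls $B_n(x,3\eps)$, $x\in F$, then $w_n(E)\lesssim_\delta w_n(F)$. Comparing nets at the scales $\delta$ and $\eps$ in both directions, we get
\begin{equation}\label{eqn:net}
w_n(E)\asymp_\delta Z_n(A)\quad\text{for every $(n,\delta)$-net $E$ of $A$, where $0<\delta\le3\eps$.}
\end{equation}
Taking for $F$ an $(n,\eps)$-net of $A$, we also get
\begin{equation}\label{eqn:thicken}
Z_n(B_n(A,2\eps))\lesssim Z_n(A).
\end{equation}
Since every separated set extends to a net, \eqref{eqn:net} shows that
\begin{equation}\label{eqn:P}
P(\ph)=\ulim_{n\to\infty}\frac1n\log Z_n(\L).
\end{equation}

Given $n,k\ge1$ and $j\ge0$, say that $z$ \emph{joins $a$ to $b$ with gap $j$} if
\[
d_n(z,a)\le\eps\quad\text{and}\quad d_k(f^{n+j}z,b)\le\eps.
\]

\begin{lemma}[Product rule]\label{lem:product}
Let $A,B,D\subset\L$ and $n,k\ge1$.
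\begin{enumerate}[label=\upshape(\arabic*)]
\item\label{prod1} If every point of $D$ joins a point of $A$ to a point of $B$ with gap $0$, then $Z_{n+k}(D)\lesssim Z_n(A)Z_k(B)$. In particular,
\begin{equation}\label{eqn:sub}
Z_{n+k}(A\cap f^{-n}B)\lesssim Z_n(A)Z_k(B).
\end{equation}
\item\label{prod2} If every $a\in A$ is joined to every $b\in B$ by some point of $D$ with gap at most $L$, then $Z_n(A)Z_k(B)\lesssim_LZ_{n+k}(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{prod1} Let $E$ be an $(n,\eps)$-net of $A$ and $F$ a $(k,\eps)$-net of $B$. The sets $B_n(a,2\eps)\cap f^{-n}B_k(b,2\eps)$ with $(a,b)\in E\times F$ cover $D$. By Lemma \ref{lem:ball}, such a set contains at most $M_\eps$ points of an $(n+k,\eps)$-separated set, and on it $w_{n+k}\le e^{2Q_\ph}w_n(a)w_k(b)$. Hence
\[
Z_{n+k}(D)\le M_\eps e^{2Q_\ph}w_n(E)w_k(F)\le M_\eps e^{2Q_\ph}Z_n(A)Z_k(B).
\]

\ref{prod2} This time let $E$ and $F$ be nets at scale $3\eps$. For each $(a,b)\in E\times F$ choose $z\in D$ joining $a$ to $b$ with some gap $j\le L$. Then $w_n(a)w_k(b)\lesssim_Lw_{n+j+k}(z)$. Points chosen for different pairs with the same gap $j$ are at $d_{n+j+k}$-distance at least $3\eps-2\eps=\eps$. Together with \eqref{eqn:net}, this gives
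\[
Z_n(A)Z_k(B)\lesssim w_n(E)w_k(F)\lesssim_L\sum_{j=0}^LZ_{n+k+j}(D).
\]
Finally, $Z_{n+k+j}(D)\lesssim Z_{n+k}(D)Z_j(\L)$ for $1\le j\le L$, by \eqref{eqn:sub}.
\end{proof}

Transitivity supplies the joining points.

\begin{lemma}\label{lem:connect}
For every $\delta>0$ there is $L=L(\delta)$ such that for all $a,b\in\L$ there are $z\in W^u(a,\delta)$ and $0\le j\le L$ with $f^jz\in W^s(b,\delta)$.
\end{lemma}
\begin{proof}
Let $\eta\le\delta$ be given by \ref{H2} for $\delta/2$, and let $\eta'\le\eta/2$ be given by \ref{H2} for $\eta/2$. Apply transitivity to each pair of sets in a finite open cover of mesh less than $\eta'$. We obtain $L$ such that for all $a,b$ there are $v$ and $j\le L$ with $d(v,a)<\eta'$ and $d(f^jv,b)<\eta'$. Choose $v'\in W^s(v,\eta/2)\cap W^u(a,\eta/2)$. Then $d(b,f^jv')<\eta$, so there is $v''\in W^s(b,\delta/2)\cap W^u(f^jv',\delta/2)$. Take $z=f^{-j}v''$.
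\end{proof}

Apply this lemma to $f^na$ and $b$, pull the resulting point back by $f^n$, and use Lemma \ref{lem:product}\ref{prod2}. For all $A,B\subset\L$, $n,k\ge1$, and $0<\delta\le\eps$, the result is
\begin{equation}\label{eqn:glue}
Z_n(A)Z_k(B)\lesssim_\delta Z_{n+k}\Big(W^u_n(A,\delta)\cap\bigcup_{j=0}^{L(\delta)}f^{-n-j}W^s(B,\delta)\Big).
\end{equation}

\subsection{Reference measures are comparable to limits of partition sums}

\begin{lemma}\label{lem:count}
We have $Z_n(\L)\asymp1$. Moreover, for all $y\in\L$, $N>n\ge1$, and $0<\delta\le\eps$,
\begin{equation}\label{eqn:count}
w_n(y)\lesssim_\delta Z_N(W_n^u(y,\delta))\le Z_N(B_n(y,2\eps))\lesssim w_n(y).
\end{equation}
In particular, $Z_N(W^u(y,\delta))\gtrsim_\delta1$ for all $N\ge2$.
\end{lemma}
\begin{proof}
By \eqref{eqn:sub} and \eqref{eqn:glue} with $A=B=\L$, there is $C$ such that the sequences $\log(CZ_n(\L))$ and $\log(C/Z_n(\L))$ are both subadditive. By Fekete's lemma and \eqref{eqn:P}, each has growth rate $0$ and is therefore nonnegative. Thus $C^{-1}\le Z_n(\L)\le C$.

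The first inequality in \eqref{eqn:count} is now \eqref{eqn:glue} with $A=\{y\}$ and $B=\L$. The last follows from \eqref{eqn:sub} with $A=B_n(y,2\eps)$ and $B=\L$, together with \eqref{eqn:thicken}. The case $n=1$ gives the final claim.
\end{proof}

\begin{proposition}\label{prop:leaf}
Each $m_x$ is a Borel measure with $m_x(X_x)\asymp1$, and
\begin{alignat}{2}
m_x(A)&\lesssim\llim_{N\to\infty}Z_N(A)&\quad&\text{for every }A\subset\L,\label{eqn:m-upper}\\
m_x(A)&\gtrsim\ulim_{N\to\infty}Z_N(A)&&\text{for every compact }A\subset X_x.\label{eqn:m-lower}
\end{alignat}
\end{proposition}
\begin{proof}
Any two points of $X_x$ stay within $2\eps$ of each other at all times $k\le0$. Hence \ref{H1} gives
\begin{equation}\label{eqn:shrink}
X_x\cap B_n(y,r)\subset W^u(y,C_0\lambda^{n-1})\quad\text{for }y\in X_x.
\end{equation}
So if two subsets of $X_x$ are a positive distance apart, no ball of large order in \eqref{eqn:m} meets both. The outer measure $m_x$ is thus additive on such pairs, and by Carath\'eodory's criterion \cite[\S2.3.2]{Fed} it is a Borel measure.

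An $(N,r)$-net of $A\cap X_x$ gives a cover that is allowed in \eqref{eqn:m}, so \eqref{eqn:m-upper} follows from \eqref{eqn:net}. If $A\subset X_x$ is compact, any cover in \eqref{eqn:m} has a finite subcover. Once $N$ exceeds the orders in this subcover, \eqref{eqn:count} gives
\[
Z_N(A)\le\sum_iZ_N(B_{n_i}(x_i,r))\lesssim\sum_iw_{n_i}(x_i),
\]
which proves \eqref{eqn:m-lower}. Since $W^u(x,\rho)\subset X_x\subset\L$, Lemma \ref{lem:count} now gives $m_x(X_x)\asymp1$.
\end{proof}

\subsection{Limit measures have the Gibbs property}
Fix $x\in\L$, and let $\mu$ be any weak* limit point of the sequence \eqref{eqn:muN}. It is an invariant probability measure, because $f_*\mu_N-\mu_N$ has total variation at most $2/N$.

\begin{proposition}\label{prop:gibbs}
We have $\mu(B_n(y,\delta))\asymp_\delta w_n(y)$ for all $y\in\L$, $n\ge1$, and $0<\delta\le\eps$.
\end{proposition}
\begin{proof}
Let $U=B_n(y,\delta)$. For $t\ge1$, \eqref{eqn:m-upper}, \eqref{eqn:sub}, and Lemma \ref{lem:count} give
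\[
m_x(f^{-t}U)\lesssim\llim_{k\to\infty}Z_{t+k}(f^{-t}U)\lesssim Z_t(\L)\llim_{k\to\infty}Z_k(U)\lesssim w_n(y).
\]
Averaging over $t$ and using that $U$ is open, we get $\mu(U)\lesssim w_n(y)$.

For the lower bound, let $\delta\le\rho/2$ and $K=\{z:d_n(y,z)\le2\delta\}$. Put $A=W^u(x,\delta)$ and $B=W^u_n(y,\delta)$, so that $W_t^u(A,\delta)\subset W^u(x,\rho)$ and $W^s(B,\delta)\subset K$. For $t\ge2$ and $k>n$, Lemma \ref{lem:count} and \eqref{eqn:glue} give
\[
w_n(y)\lesssim_\delta Z_t(A)Z_k(B)\lesssim_\delta Z_{t+k}\Big(W^u(x,\rho)\cap\bigcup_{j=0}^{L(\delta)}f^{-t-j}K\Big).
\]
The set on the right is a compact subset of $X_x$ that does not depend on $k$. Letting $k\to\infty$ and using \eqref{eqn:m-lower}, we obtain
\[
w_n(y)\lesssim_\delta\sum_{j=0}^{L(\delta)}m_x(f^{-t-j}K).
\]
Averaging over $t$ gives $w_n(y)\lesssim_\delta\llim_N\mu_N(K)\le\mu(K)$, since $K$ is closed. As $K\subset B_n(y,3\delta)$, this proves the lower bound for all small radii, and hence for all radii up to $\eps$.
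\end{proof}

The case $n=1$ shows that $\mu$ is positive on nonempty open sets. Next, let $\xi$ be a finite Borel partition into sets of diameter less than $\eps$, and let $\xi_n=\bigvee_{k=0}^{n-1}f^{-k}\xi$. The element $\xi_n(y)$ containing $y$ lies in $B_n(y,\eps)$, so
\[
H_\mu(\xi_n)=-\int\log\mu(\xi_n(y))\,d\mu(y)\ge-n\int\ph\,d\mu-O(1).
\]
Thus $h_\mu(f)+\int\ph\,d\mu\ge0=P(\ph)$, and $\mu$ is an equilibrium state.

We record one more consequence. The balls $B_n(y,\eps)$ centered on an $(n,\eps)$-net of $A$ cover $A$, while the balls $B_n(y,\eps/2)$ centered on an $(n,\eps)$-separated set are disjoint. Therefore
\begin{equation}\label{eqn:sandwich}
\mu(A)\lesssim Z_n(A)\lesssim\mu(B_n(A,\eps))\quad\text{for every Borel }A\subset\L.
\end{equation}

\subsection{Ergodicity, uniqueness, and convergence}

\begin{proposition}\label{prop:ergodic}
The measure $\mu$ is ergodic.
\end{proposition}
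\begin{proof}
Lipschitz functions are dense in $L^1(\mu)$, so it suffices to show that the Birkhoff limit $\bar\psi=\lim\frac1nS_n\psi$ of each Lipschitz function $\psi$ is constant almost everywhere. If it is not, there are $c<c'$ such that $\{\bar\psi<c\}$ and $\{\bar\psi>c'\}$ both have positive measure. Then the measures of
\[
A_n=\{S_n\psi<cn\}\quad\text{and}\quad A_n'=\{S_n\psi>c'n\}
\]
are bounded away from $0$ for large $n$. Let $D_n$ be the set of points that join a point of $A_n$ to a point of $A_n'$ with gap at most $L=L(\eps)$, where $k=n$. By \eqref{eqn:sandwich} and \eqref{eqn:glue},
\[
\mu(A_n)\mu(A_n')\lesssim Z_n(A_n)Z_n(A_n')\lesssim Z_{2n}(D_n)\lesssim\mu(B_{2n}(D_n,\eps)).
\]
Shifting a Birkhoff sum by at most $L$ steps changes it by at most $2L\|\psi\|_\infty$. Hence Lemma \ref{lem:ball}\ref{ball1} gives
\[
S_n\psi\circ f^n-S_n\psi\ge(c'-c)n-4Q_\psi-2L\|\psi\|_\infty\quad\text{on }B_{2n}(D_n,\eps),
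\]
and the measures of these sets are bounded away from $0$. This is impossible, because $\frac1n(S_n\psi\circ f^n-S_n\psi)=\frac1n(S_{2n}\psi-2S_n\psi)$ tends to $0$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:unique}
Every equilibrium state $\nu$ of $\ph$ is equal to $\mu$.
\end{proposition}
\begin{proof}
Let $\psi$ be Lipschitz. For $0<s\le1$, let $Z_n^s$ be the partition sum of $\L$ for the potential $\ph+s\psi$. The proofs of \eqref{eqn:P} and \eqref{eqn:sub} did not use the normalization of the pressure, and they give $Z^s_{n+k}\le CZ_n^sZ_k^s$ with $C=M_\eps e^{2Q_\ph+2Q_\psi}$. By Fekete's lemma, $nP(\ph+s\psi)\le\log(CZ_n^s)$ for every $n$.

By Proposition \ref{prop:gibbs} and Lemma \ref{lem:ball}\ref{ball1}, the weight $w_n(y)e^{sS_n\psi(y)}$ is at most a constant times the integral of $e^{sS_n\psi}$ over $B_n(y,\eps/2)$ with respect to $\mu$. These balls are disjoint when $y$ runs over an $(n,\eps)$-separated set. So there is $C'$, independent of $n$ and $s$, such that
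\begin{equation}\label{eqn:perturb}
nP(\ph+s\psi)\le C'+\log\int e^{sS_n\psi}\,d\mu.
\end{equation}
Since $h_\nu(f)+\int\ph\,d\nu=0$, the variational principle gives $s\int\psi\,d\nu\le P(\ph+s\psi)$. Fix $t>0$, put $s=t/n$, and let $n\to\infty$. By ergodicity and bounded convergence,
\[
t\int\psi\,d\nu\le C'+\lim_{n\to\infty}\log\int e^{\frac tnS_n\psi}\,d\mu=C'+t\int\psi\,d\mu.
\]
Dividing by $t$ and letting $t\to\infty$ gives $\int\psi\,d\nu\le\int\psi\,d\mu$. The same holds for $-\psi$, and Lipschitz functions are dense in $C(\L)$, so $\nu=\mu$.
\end{proof}

Thus $\ph$ has a unique equilibrium state $\mu_\ph$, and for every $x$ it is the only limit point of the sequence \eqref{eqn:muN}. By weak* compactness the sequence converges. This proves parts \ref{main1} and \ref{main2} of Theorem \ref{thm:main}.

\subsection{Conditional measures}\label{sec:cond}
It remains to prove part \ref{main3} for $\mu=\mu_\ph$. If $K$ is compact, then invariance and \eqref{eqn:sandwich} give
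\[
\mu(K)\lesssim Z_{2n}(f^{-n}K)\lesssim\mu\big(f^nB_{2n}(f^{-n}K,\eps)\big).
\]
By \ref{H1}, every point of the last set is within $C_0\lambda^{n-1}$ of $K$. Hence
\begin{equation}\label{eqn:two-sided}
\llim_{n\to\infty}Z_{2n}(f^{-n}K)\asymp\ulim_{n\to\infty}Z_{2n}(f^{-n}K)\asymp\mu(K).
\end{equation}

Let $R$ be a rectangle with $\mu(R)>0$, and fix $p\in R$. For compact sets $A\subset V_R^u(p)$ and $B\subset V_R^s(p)$, write $[A,B]=\{[a,b]:a\in A,\ b\in B\}$. By \ref{H3}, the point $f^{-n}[a,b]$ joins $f^{-n}b$ to $a$ with gap $0$, where $k=n$. Both halves of Lemma \ref{lem:product} therefore apply, and
\[
Z_{2n}(f^{-n}[A,B])\asymp Z_n(A)Z_n(f^{-n}B).
\]
Let $\sigma(B)=\ulim_nZ_n(f^{-n}B)$, which is finite by Lemma \ref{lem:count}. Passing to the limit along a subsequence that realizes $\sigma(B)$, and using \eqref{eqn:two-sided} and Proposition \ref{prop:leaf}, we get
\[
\mu([A,B])\asymp m_p(A)\sigma(B).
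\]
The case $A=V_R^u(p)$ shows that the factor measure $\tilde\mu(B)=\mu([V_R^u(p),B])$ satisfies $\tilde\mu(B)\asymp m_p(R)\sigma(B)$. In particular $m_p(R)>0$. Writing $\bar m_p=m_p|_R/m_p(R)$ and eliminating $\sigma(B)$, we arrive at
\begin{equation}\label{eqn:product}
\mu([A,B])\asymp\bar m_p(A)\,\tilde\mu(B).
\end{equation}

By inner regularity, \eqref{eqn:product} holds for Borel $A$ and $B$. By the monotone class theorem, $\mu|_R$ and $\bar m_p\times\tilde\mu$ are then comparable on all Borel sets, in the coordinates \ref{H4}. Thus $\mu|_R$ has a density $g\asymp1$ with respect to $\bar m_p\times\tilde\mu$. Since $\tilde\mu$ is the second marginal of $\mu|_R$, Fubini's theorem shows that for $\tilde\mu$-almost every $b$, the conditional measure on $V_R^u(b)$ is the image of $g(\cdot,b)\,\bar m_p$ under $a\mapsto[a,b]$.

Finally, let $b\in V_R^s(p)$ and $y\in V_R^u(b)$, and let $A\subset V_R^u(p)$ be compact. Since $d_n(a,[a,b])\le\eps$ for every $n$, \eqref{eqn:thicken} gives $Z_n([A,b])\asymp Z_n(A)$. Applying Proposition \ref{prop:leaf} to $[A,b]\subset X_y$ and to $A\subset X_p$, we get
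\begin{equation}\label{eqn:holonomy}
m_y([A,b])\asymp m_p(A).
\end{equation}
By inner regularity this holds for Borel $A$; in particular $m_y(R)\asymp m_p(R)$. Combining this with the previous paragraph, for $\mu$-almost every $y\in R$ we have
\[
\mu_y^u(E)\asymp\frac{m_y(E)}{m_y(R)}\quad\text{for all Borel }E\subset V_R^u(y).
\]
None of the constants depends on $R$, $p$, or $y$. This is part \ref{main3}, and the proof of Theorem \ref{thm:main} is complete.\qed

\begin{remark}
Two auxiliary results of \cite{CPZ19} have appeared along the way. Uniform absolute continuity of the reference measures under holonomy is \eqref{eqn:holonomy}, whose proof does not use $\mu(R)>0$. The $u$-Gibbs property $m_x(B_n(x,r))\asymp w_n(x)$ follows from \eqref{eqn:count} and Proposition \ref{prop:leaf}. The exact scaling law of $m_x$ under $f$ was not needed, and we have not reproved it.
\end{remark}

\end{document}
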